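\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\varphi}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Optimal composite membranes in convex domains]{Failure of convexity and of uniqueness for optimal composite membranes in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The composite membrane problem asks for the subset $E$ of a domain $\Om\subset\R^d$, of prescribed volume, that minimises the first Dirichlet eigenvalue of $-\Delta-\alpha\one_E$. Chanillo, Grieser, Imai, Kurata \& Ohnishi conjectured in 2000 that the optimal set is unique and convex whenever $\Om$ is convex. We disprove both assertions. First, in every dimension $d\geq7$ there are convex domains in which no optimal set is convex. Second, in every dimension $d\geq4$ there are convex domains with two different optimal sets of the same volume. The domains can be rectangular boxes, or smooth and uniformly convex, and the two densities of the membrane can be arbitrarily close to each other. The proofs concentrate $E$ near a segment and rearrange it fibre by fibre, which replaces the eigenvalue by an explicit energy. The conjecture remains open in dimensions $2$ and $3$.
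\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scope of the paper}

Let $\Om\subset\R^d$ be a bounded domain and let $\alpha>0$. For a measurable set $E\subset\Om$, the first Dirichlet eigenvalue of $-\Delta-\alpha\one_E$ is
\[
\lambda_\Om(E):=\min_{u\in W^{1,2}_0(\Om)\setminus\{0\}}\frac{\int_\Om|\nabla u|^2-\alpha\int_Eu^2}{\int_\Om u^2}.
\]
Given $m\in[0,|\Om|]$, we study the problem
\begin{equation}\label{Eq:Pb}
\lambda^*:=\min\left\{\lambda_\Om(E),\ E\subset\Om,\ |E|=m\right\}.
\end{equation}
Its solutions are called \emph{optimal sets}. Sets that differ by a null set are identified. We write $\lambda_1(\Om)=\lambda_\Om(\emptyset)$.

\textbf{Modelling considerations}

In population dynamics, $\Om$ is a habitat with a lethal boundary and $E$ is the region that contains resources. The smaller $\lambda_\Om(E)$ is, the more easily the population persists \cite{CC}. The problem also has a mechanical meaning when $\lambda^*>0$. Indeed, for every $E$ of volume $m$ we have
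\[
\int_\Om|\nabla u|^2\geq\int_\Om(\lambda^*+\alpha\one_E)u^2\quad\text{for all }u\in W^{1,2}_0(\Om),
\]
and equality is reached by some $u\neq0$ exactly when $E$ is optimal. Thus the optimal sets give the lowest fundamental frequency to a membrane made of two materials, with density $\lambda^*+\alpha$ in $E$ and $\lambda^*$ elsewhere.

\textbf{Mathematical structure of the problem}

Optimal sets exist, and each of them is a superlevel set of its own eigenfunction \cite{CM,CGIKO}. They may fail to be unique in annuli and in dumbbells. For convex domains, Chanillo, Grieser, Imai, Kurata \& Ohnishi, who study \eqref{Eq:Pb} in arbitrary dimension, were led by planar computations to the following statement.

\begin{conjecture}[\cite{CGIKO}]
If $\Om$ is convex, then the optimal set is unique and convex, at least when $\lambda^*\geq0$.
\end{conjecture}

In \cite{CGIKO} the unknown is $D=\Om\setminus E$, the operator is $-\Delta+\alpha\one_D$, and the restriction $\lambda^*\geq0$ is written $\alpha\leq\overline\alpha$. To our knowledge, the conjecture was open in every dimension $d\geq2$. It contains two questions, which we treat separately:
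\begin{itemize}
\item \underline{The convexity problem.} Must an optimal set be convex? We show that the answer is negative for $d\geq7$ (Theorem \ref{Th:Convexity}).
\item \underline{The uniqueness problem.} Is there only one optimal set? We show that the answer is negative for $d\geq4$ (Theorem \ref{Th:Uniqueness}).
\end{itemize}

\subsection{Main results and methods}

Our strategy has points in common with the work of Gentile, Mazari-Fouquer \& Prunier \cite{GMP} on optimal resources in bulk-surface systems. They concentrate a source term on a set of lower dimension, rearrange it one fibre at a time, and read the equality cases from an auxiliary energy. This allows them to prove that optimisers are symmetric. We use similar steps to show that optimisers do \emph{not} have an expected property. Our fibres are flat rather than spherical, so that Schwarz symmetrisation replaces cap symmetrisation. No result of \cite{GMP} is needed in the proofs.

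\begin{definition}
A \emph{box} is a product of bounded open intervals centred at $0$. Given a box $Q$ and $\eta\in(0,\frac12)$, an open convex set $\Om$ is \emph{$\eta$-close to $Q$} if $(1-\eta)Q\subset\Om\subset Q$.
\end{definition}

For any $\eta$, this class contains $Q$ itself, as well as smooth uniformly convex domains.

\subsubsection{The convexity problem}

\begin{theorem}[Non-convex optimal sets]\label{Th:Convexity}
Let $d\geq7$ and $\vartheta\in(0,1)$. There exist a box in $\R^d$ and $\alpha,m,\eta>0$ with the following property. If $\Om$ is $\eta$-close to this box, then $m<|\Om|$, $\alpha\leq\vartheta\lambda_1(\Om)$, and no solution of \eqref{Eq:Pb} is convex.
\end{theorem}

\begin{remark}[About the size of $\alpha$]\label{Rk:Contrast}
The bound on $\alpha$ gives $\lambda^*\geq(1-\vartheta)\lambda_1(\Om)>0$. The restriction in the conjecture is therefore satisfied, and the ratio of the two densities is at most $1/(1-\vartheta)$. It is proved in \cite{CGIKO} that optimal sets in a smooth convex domain are convex for $\alpha$ below a threshold that depends on $\Om$ and $m$. By Theorem \ref{Th:Convexity}, this threshold cannot be a fixed fraction of $\lambda_1(\Om)$ when $d\geq7$.
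\end{remark}

The box has one long side, one side of order $1$, and $d-2$ very short sides. We tune $\alpha$ and $m$ so that the competing sets are needles along the long axis. Since the box is almost two-dimensional, the points of a needle attract each other through a logarithmic kernel. Once the cross-sections have been rearranged into balls of dimension $n:=d-1$, only their volume $s(t)$ is left, and the eigenvalue is governed by
\begin{equation}\label{Eq:F}
\mathcal F(s):=\sigma_n\int_\R s^{1+\frac2n}+\iint_{\R^2}s(t)s(t')\log|t-t'|\,dt\,dt',\qquad \sigma_n:=\frac n{n+2}\,\omega_n^{-2/n}.
\end{equation}
Here $\omega_n$ is the volume of the unit ball of $\R^n$. Let $\mathcal S$ be the set of bounded, compactly supported functions $s\geq0$ with $\int_\R s=1$. Let $\mathcal S_c$ consist of those of the form $s=g^n\one_{(-\ell,\ell)}$, where $\ell>0$ and $g$ is even, concave and positive on $(-\ell,\ell)$. These are the profiles of symmetric convex needles.

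\begin{theorem}[Convex needles are not optimal]\label{Th:Model}
If $n\geq6$, then $\inf_{\mathcal S}\mathcal F<\inf_{\mathcal S_c}\mathcal F$.
\end{theorem}

The proof does not compute any minimiser. It shows that a stationary profile in $\mathcal S_c$ would have a kurtosis both smaller and larger than $3$.

\subsubsection{The uniqueness problem}

\begin{theorem}[Two optimal sets]\label{Th:Uniqueness}
Let $d\geq4$ and $\vartheta\in(0,1)$. There exist a box in $\R^d$ and $\alpha,\eta>0$ with the following property. If $\Om$ is $\eta$-close to this box, then $\alpha\leq\vartheta\lambda_1(\Om)$, and for some $m\in(0,|\Om|)$ problem \eqref{Eq:Pb} has two different solutions. Moreover, no isometry of the box maps one of them onto the other.
\end{theorem}

Here the box has only one short side, and the interaction is Newtonian. For small $m$, optimal sets stay very close to the long axis. For larger $m$, it pays to form a thicker cluster. We prove that a whole range of intermediate thicknesses is never optimal. The optimal set must then jump as $m$ increases, and there are two solutions at the jump.

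\begin{remark}[What is left open]
We prove nothing in dimensions $2$ and $3$, and in particular nothing about planar membranes. For $4\leq d\leq6$ we disprove uniqueness but do not decide convexity.
\end{remark}

\subsection{Bibliographical references}\leavevmode

\textbf{Composite membranes and optimal resources.}
The one-dimensional problem goes back to Krein \cite{Krein}. Cox \& McLaughlin \cite{CM} studied it in higher dimensions, and \cite{Henrot} gives an account of the theory. The closest earlier work is \cite{CGIKO}. Besides the convexity for small $\alpha$, it proves uniqueness in the ball and the preservation of Steiner symmetry, and its examples of non-uniqueness come from symmetry breaking in non-convex domains. Chanillo \& Kenig \cite{CK} obtained a weak form of uniqueness, and the regularity of the planar free boundary was established in \cite{CKT}. We refer to \cite{FV} for the asymptotics of small favourable sets in a fixed domain, and to \cite{LLNP} for Neumann and Robin conditions.

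\textbf{Convexity of level sets.}
The first Dirichlet eigenfunction of a convex domain is log-concave \cite{BL}, which supports the conjecture. On the other hand, Hamel, Nadirashvili \& Sire \cite{HNS} found semilinear equations in elongated convex planar domains whose solutions have a non-convex level set. Their construction chooses both the nonlinearity and the level. Neither is free in \eqref{Eq:Pb}, and we have to deal with global minimisers.

\textbf{Limit energies.}
Dimension reduction in thin domains and weak coupling expansions are classical, see for instance \cite{FS,Simon}. We prove the two estimates that we need, because they must be uniform in $E$. Functionals such as \eqref{Eq:F} occur in aggregation-diffusion models \cite{CCV}. The identities \eqref{Eq:Loop} below are analogues of the loop equations of log-gases \cite{Johansson}, and inequality \eqref{Eq:Berwald} is a Berwald-type inequality \cite{Berwald}.

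\textbf{Structure of the paper.}
Section \ref{Se:Reduction} contains the reductions common to both problems. Theorems \ref{Th:Model} and \ref{Th:Convexity} are proved in Section \ref{Se:Convexity}, and Theorem \ref{Th:Uniqueness} in Section \ref{Se:Uniqueness}. Appendix \ref{Ap:Closed} deals with the compactness of optimal sets.

\section{Reduction to a problem in lower dimension}\label{Se:Reduction}

\subsection{Preliminary material}
We use four classical inequalities, for which we refer to \cite{LL,Schneider}. First, for any measurable $A\subset\R^n$,
\begin{equation}\label{Eq:Bathtub}
\int_A|z|^2dz\geq\sigma_n|A|^{1+\frac2n},
\end{equation}
with equality for centred balls. Second, if $s\in\mathcal S$ and $s^*$ is its symmetric decreasing rearrangement, Riesz's inequality for the kernel $\log^+(D/|t|)$, with $D$ large, gives
\begin{equation}\label{Eq:Riesz}
\mathcal F(s^*)\leq\mathcal F(s).
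\end{equation}
Third, let $K\subset\R\times\R^n$ be a bounded convex set of volume $1$, and let $s_K(t):=|\{z,\ (t,z)\in K\}|$. By Brunn's theorem, $s_K^{1/n}$ is concave on the interval where it is positive. As Steiner symmetrisation preserves the convexity of its subgraph,
\begin{equation}\label{Eq:Brunn}
s_K^*\in\mathcal S_c.
\end{equation}
Finally, for $k\geq3$ let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^k$, and set
\[
W(\rho):=\iint\Gamma(\xi-\xi')\rho(\xi)\rho(\xi')\,d\xi\, d\xi'.
\]
The map $W^{1/2}$ satisfies the triangle inequality, and the Hardy-Littlewood-Sobolev inequality reads
\begin{equation}\label{Eq:HLS}
W(\rho)\leq C\|\rho\|^2_{L^{2k/(k+2)}}.
\end{equation}

We also need the following standard fact, which is proved in Appendix \ref{Ap:Closed}.

\begin{proposition}\label{Pr:Closed}
Problem \eqref{Eq:Pb} has a solution for every $m\in[0,|\Om|]$. If $m_i\to m$ and $E_i$ is optimal for $m_i$, then along a subsequence $\one_{E_i}$ converges weakly-$*$ in $L^\infty(\Om)$ to $\one_E$, where $E$ is optimal for $m$.
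\end{proposition}

\textbf{Notations.}
Write $d=k+j$ with $k\geq2$ and $j\geq1$. For $L>1$ and $\e\in(0,1)$, we set $I:=(-\frac\pi2,\frac\pi2)$ and
\[
\omega:=LI\times I^{k-1},\qquad Q:=\omega\times I^j,\qquad T_\e(x,y):=(x,\e y),\qquad Q_\e:=T_\e Q,
\]
where $x\in\R^k$ and $y\in\R^j$. Let $\mu_0<\mu_1\leq\cdots$ be the Dirichlet eigenvalues of $\omega$. Let $(\p_i)_{i\geq0}$ be the associated orthonormal basis of products of sines and cosines, which is uniformly bounded. We take $\p_0>0$ and set $c_0:=\p_0(0)^2$. Note that $\mu_0\leq k$. Further, let
\[
\psi(y):=\prod_{i=1}^j\cos y_i,\qquad U(x,y):=c_0^{-1}\p_0(x)^2\psi(y)^2=\cos^2\left(\frac{x_1}L\right)\prod_{i=2}^k\cos^2x_i\prod_{i=1}^j\cos^2y_i.
\]
The quantity $1-U$ lies between the largest of the corresponding squared sines and their sum. Hence, with $c_d:=4/(\pi^2d)$,
\begin{equation}\label{Eq:U}
c_d\left(\frac{X_1^2}{L^2}+\sum_{i=2}^dX_i^2\right)\leq1-U(X)\leq\frac{X_1^2}{L^2}+\sum_{i=2}^dX_i^2\qquad\text{for }X\in Q.
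\end{equation}
To a measurable set $F\subset Q$, with fibres $F_x:=\{y,\ (x,y)\in F\}$, we associate the potential
\[
V_F(x):=\left(\frac2\pi\right)^j\alpha\int_{F_x}\psi^2\,dy\in[0,\alpha].
\]
We denote by $\Lambda(F)$ the first Dirichlet eigenvalue of $-\Delta-V_F$ in $\omega$.

\subsection{Thin boxes}
The next lemma says that optimal sets in a thin box almost minimise $\Lambda$.

\begin{lemma}\label{Le:Thin}
Fix $L,\alpha$, and let $\tau>0$ and $\vartheta\in(0,1)$. There exist $\e\in(0,1)$ and $\eta\in(0,\frac12)$ such that the following holds whenever $\Om$ is $\eta$-close to $Q_\e$. We have $\alpha\leq\vartheta\lambda_1(\Om)$, and if $T_\e F\subset\Om$ is an optimal set of any volume, then
\[
\Lambda(F)\leq\Lambda(F')+\tau\qquad\text{for every }F'\subset\tfrac12Q\text{ with }|F'|=|F|.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the box.} We claim that if $2\e^{-2}\geq\alpha+k$, then for all $F\subset Q$
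\begin{equation}\label{Eq:Thin}
\Lambda(F)-\alpha^2\e^2\leq\lambda_{Q_\e}(T_\e F)-j\e^{-2}\leq\Lambda(F).
\end{equation}
The middle term is the minimum of
\[
\mathcal E(u):=\|\nabla_xu\|^2+\e^{-2}\left(\|\nabla_yu\|^2-j\|u\|^2\right)-\alpha\int_Fu^2
\]
over $u\in W^{1,2}_0(Q)$ with $\|u\|=1$, the norms being those of $L^2(Q)$. Test functions $a(x)\psi(y)$ give the upper bound. For the lower bound, write $u=a\psi+w$, with $w(x,\cdot)$ orthogonal to $\psi$ for a.e. $x$. The second Dirichlet eigenvalue of $I^j$ is $j+3$, so that
\[
\mathcal E(u)\geq\Lambda(F)\|a\psi\|^2+(3\e^{-2}-\alpha)\|w\|^2-2\alpha\|a\psi\|\|w\|
\geq(\Lambda(F)-\alpha^2\e^2)\|a\psi\|^2+(2\e^{-2}-\alpha)\|w\|^2.
\]
Since $\Lambda(F)\leq\mu_0\leq k$, this proves \eqref{Eq:Thin}.

\textbf{Step 2: nearby domains.} There is $C=C(Q_\e,\alpha)$ such that, for all $E\subset\Om$,
\begin{equation}\label{Eq:Nearby}
\lambda_{Q_\e}(E)\leq\lambda_\Om(E)\leq\lambda_{Q_\e}(E)+C\eta.
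\end{equation}
The first inequality follows from $\Om\subset Q_\e$. For the second one, let $u$ be the normalised eigenfunction for $\lambda_{Q_\e}(E)$, extended by $0$. It satisfies $\int|\nabla u|^2\leq\lambda_1(Q_\e)+\alpha$. With $r:=(1-\eta)^{-1}$, the function $u_r:=r^{d/2}u(r\,\cdot)$ belongs to $W^{1,2}_0(\Om)$ and is normalised. Moreover $\int|\nabla u_r|^2=r^2\int|\nabla u|^2$, and differentiating in $r$ gives
\[
\|u_r-u\|_{L^2}\leq(\log r)\left\|\tfrac d2u+X\cdot\nabla u\right\|_{L^2}\leq C\eta.
\]
Using $u_r$ as a test function yields \eqref{Eq:Nearby}.

\textbf{Step 3: conclusion.} If $F'\subset\frac12Q$, then $T_\e F'\subset\Om$ is a competitor for $T_\e F$. By \eqref{Eq:Thin} and \eqref{Eq:Nearby}, $\Lambda(F)\leq\Lambda(F')+\alpha^2\e^2+C\eta$. We also have $\lambda_1(\Om)\geq j\e^{-2}$. It remains to choose $\e$ small, and then $\eta$ small.
\end{proof}

\subsection{Second-order expansion of the eigenvalue}
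Let $\mathcal D(w):=\int_\omega|\nabla w|^2-\mu_0\int_\omega w^2$. For $F\subset Q$ we set
\begin{equation}\label{Eq:A}
A(F):=\int_\omega V_F\p_0^2=\left(\frac2\pi\right)^j\alpha c_0\int_FU,
\end{equation}
\begin{equation}\label{Eq:S}
S(F):=\sum_{i\geq1}\frac{\left(\int_\omega V_F\p_0\p_i\right)^2}{\mu_i-\mu_0}=\max_{w\in W^{1,2}_0(\omega),\ w\perp\p_0}\left(2\int_\omega V_F\p_0w-\mathcal D(w)\right).
\end{equation}

\begin{lemma}\label{Le:Expansion}
Let $q\in(1,\infty)$ if $k=2$, and $q=k/2$ if $k\geq3$. There is $C>0$, depending only on $\omega$ and $q$, such that whenever $\|V_F\|_{L^q}\leq1/C$,
\[
\left|\Lambda(F)-\mu_0+A(F)+S(F)\right|\leq C\|V_F\|_{L^q}^2\|V_F\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We drop $F$ from the notation. If $w\perp\p_0$, then $\int|\nabla w|^2\leq\frac{\mu_1}{\mu_1-\mu_0}\mathcal D(w)$. The H\"older and Sobolev inequalities thus give
\[
\int_\omega Vw^2\leq\theta\,\mathcal D(w),\qquad\text{where }\theta:=C_1\|V\|_{L^q}.
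\]
We may assume $\theta\leq\frac12$. By the Cauchy-Schwarz inequality, $\int V\p_0w\leq(A\theta\mathcal D(w))^{1/2}$, whence $S\leq\theta A$. Moreover $A\leq c_0\|V\|_{L^1}\leq C\theta$.

Let $a=c\p_0+w$, with $w\perp\p_0$ and $c^2+\int w^2=1$. Then
\[
\mathcal D(a)-\int_\omega Va^2\geq-c^2A+(1-\theta)\mathcal D(w)-2c\int_\omega V\p_0w\geq-A-\frac S{1-\theta}.
\]
Therefore $\Lambda-\mu_0\geq-A-S-2\theta^2A$.

Conversely, let $w$ be the maximiser in \eqref{Eq:S}. We have $\mathcal D(w)=\int V\p_0w=S$ and $\int w^2\leq S/(\mu_1-\mu_0)$. The test function $\p_0+w$ gives
\[
\Lambda-\mu_0\leq-\frac{A+S}{1+S/(\mu_1-\mu_0)}\leq-A-S+\frac{(A+S)S}{\mu_1-\mu_0}\leq-A-S+C\theta^2A.\qedhere
\]
\end{proof}

\section{Non-convex optimal sets}\label{Se:Convexity}

\subsection{Preliminary estimates}
Given $s\in\mathcal S$, we write $\langle f\rangle:=\int_\R fs$. We begin with two consequences of concavity.

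\begin{lemma}\label{Le:Concave}
If $s=g^n\one_{(-\ell,\ell)}\in\mathcal S_c$, then
\begin{equation}\label{Eq:Moments}
\frac{\langle t^4g^2\rangle}{\langle t^4\rangle}\geq\frac{(n+4)(n+5)}{(n+6)(n+7)}\cdot\frac{\langle t^2g^2\rangle}{\langle t^2\rangle}
\end{equation}
and
\begin{equation}\label{Eq:Berwald}
\langle g^4\rangle-\langle g^2\rangle^2\leq\frac4{(n+1)(n+5)}\langle g^2\rangle^2.
\end{equation}
\end{lemma}

\begin{proof}
For $a,p\geq1$, let $J(a,p):=\int_0^\ell t^{a-1}g^p\,dt$. Both statements are homogeneous inequalities between such integrals. Replacing $g$ by $\min(g,i(\ell-t))$ and letting $i\to\infty$, we may assume that $g$ is Lipschitz, concave and non-increasing on $[0,\ell]$, with $g(\ell)=0$.

By concavity, $h:=g-tg'$ is non-decreasing, and it is non-negative. Let $\bar h(a,p)$ be its mean value with respect to the measure $t^{a-1}g^p\,dt$ on $(0,\ell)$. Two non-decreasing functions have a non-negative covariance (Chebyshev's inequality). Since $t$ is increasing and $g$ is non-increasing, it follows that
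\begin{equation}\label{Eq:Monotone}
\bar h(a,p)\text{ is non-decreasing in }a\text{ and non-increasing in }p.
\end{equation}
An integration by parts gives $\int_0^\ell t^{a-1}g^ph=\left(1+\frac a{p+1}\right)J(a,p+1)$. Applying this twice, we obtain
\begin{equation}\label{Eq:Ratio}
\frac{J(a,p+2)}{J(a,p)}=\frac{(p+1)(p+2)}{(p+1+a)(p+2+a)}\,\bar h(a,p)\,\bar h(a,p+1).
\end{equation}
Comparing the cases $(a,p)=(5,n)$ and $(3,n)$ by means of \eqref{Eq:Monotone} gives \eqref{Eq:Moments}. Comparing the cases $(1,n+2)$ and $(1,n)$ gives
\[
\frac{\langle g^4\rangle}{\langle g^2\rangle}\leq\frac{n+3}{n+5}\cdot\frac{n+3}{n+1}\,\langle g^2\rangle,
\]
which is \eqref{Eq:Berwald}.
\end{proof}

\subsection{The limit energy (Proof of Theorem \ref{Th:Model})}

\begin{proof}[Proof of Theorem \ref{Th:Model}]
\textbf{Step 1: $\mathcal F$ has a minimiser in $\mathcal S_c$.} Write $s\in\mathcal S_c$ as $s(t)=\ell^{-1}\tilde s(t/\ell)$, where $\tilde s=\tilde g^n\one_{(-1,1)}\in\mathcal S_c$. As $\tilde g(t)\geq\tilde g(0)(1-|t|)$, we have $\tilde s\leq\frac{n+1}2$. Jensen's inequality gives $\int\tilde s^{1+2/n}\geq2^{-2/n}$. Therefore
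\[
\mathcal F(s)\geq\sigma_n(2\ell)^{-2/n}+\log\ell-C(n).
\]
Along a minimising sequence, $\ell$ thus stays in a compact subset of $(0,\infty)$. The concave functions $\tilde g$ are uniformly bounded, so a subsequence converges pointwise in $(-1,1)$. By dominated convergence we obtain a minimiser $s=g^n\one_{(-\ell,\ell)}\in\mathcal S_c$.

We now argue by contradiction, and assume that $s$ also minimises $\mathcal F$ in $\mathcal S$.

\textbf{Step 2: optimality conditions.} Let $\zeta$ be a polynomial. For $|r|$ small, $\mathrm{Id}+r\zeta$ is an increasing diffeomorphism of $[-\ell,\ell]$ onto its image. The push-forward $s_r$ of $s$ by this map belongs to $\mathcal S$, and
\[
\mathcal F(s_r)=\sigma_n\int s^{1+\frac2n}(1+r\zeta')^{-\frac2n}+\iint s(t)s(t')\left[\log|t-t'|+\log\left(1+r\frac{\zeta(t)-\zeta(t')}{t-t'}\right)\right]dt\,dt'.
\]
Set $\phi:=\frac{2\sigma_n}ng^2$. The derivative at $r=0$ vanishes, that is,
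\[
\langle\zeta'\phi\rangle=\iint\frac{\zeta(t)-\zeta(t')}{t-t'}s(t)s(t')\,dt\,dt'.
\]
We take $\zeta=t$, $t^3$ and $t^5$. Since the odd moments of $s$ vanish, we get
\begin{equation}\label{Eq:Loop}
\langle\phi\rangle=1,\qquad3\langle t^2\phi\rangle=2\langle t^2\rangle,\qquad5\langle t^4\phi\rangle=2\langle t^4\rangle+\langle t^2\rangle^2.
\end{equation}

\textbf{Step 3: two bounds on the kurtosis.} Let $\kappa:=\langle t^4\rangle/\langle t^2\rangle^2$. From \eqref{Eq:Moments}, \eqref{Eq:Loop} and $n\geq6$,
\[
\frac15\left(2+\frac1\kappa\right)\geq\frac23\cdot\frac{(n+4)(n+5)}{(n+6)(n+7)}\geq\frac23\cdot\frac{110}{156}=\frac{55}{117}.
\]
Hence $\kappa\leq\frac{117}{41}<3$.

On the other hand, \eqref{Eq:Loop} gives $\langle t^2\phi\rangle-\langle t^2\rangle\langle\phi\rangle=-\frac13\langle t^2\rangle$. The Cauchy-Schwarz inequality and \eqref{Eq:Berwald} then yield
\[
\frac19\langle t^2\rangle^2\leq\left(\langle t^4\rangle-\langle t^2\rangle^2\right)\left(\langle\phi^2\rangle-\langle\phi\rangle^2\right)\leq\frac4{77}(\kappa-1)\langle t^2\rangle^2.
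\]
Hence $\kappa\geq\frac{113}{36}>3$, a contradiction.
\end{proof}

\begin{remark}
This is the only place where $d\geq7$ is used. For $n=1$, which corresponds to $d=2$, a semicircle density of suitable radius belongs to $\mathcal S_c$ and satisfies \eqref{Eq:Loop}. The argument therefore gives no obstruction in the plane.
\end{remark}

\subsection{Proof of Theorem \ref{Th:Convexity}}
We take $k=2$, $j=d-2$ and $n=d-1\geq6$. Points of $\R^d$ are written $(t,z)\in\R\times\R^n$. We choose in turn an aspect ratio $N$, a scale $\delta$, and finally $\e$ and $\eta$.

\begin{proof}[Proof of Theorem \ref{Th:Convexity}]
\textbf{Step 1: choice of $N$.} By Theorem \ref{Th:Model}, there are $s_0\in\mathcal S$ and $\gamma>0$ such that $\mathcal F\geq\mathcal F(s_0)+5\gamma$ on $\mathcal S_c$. Let $K_0:=\{(t,z),\ \omega_n|z|^n<s_0(t)\}$, which is bounded and has volume $1$. For a bounded set $K$ and $N>1$, define
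\[
P_N(K):=\int_K\left(|z|^2+\frac{t^2}{N^2}\right),\qquad\mathcal F_N(K):=P_N(K)+\iint_{K\times K}\log\mathsf d_N,
\]
where $\mathsf d_N:=\left((t-t')^2+N^{-2}(z_1-z_1')^2\right)^{1/2}$.

Let $K$ be convex with $|K|=1$. Applying \eqref{Eq:Bathtub} on each fibre, and then \eqref{Eq:Riesz} and \eqref{Eq:Brunn}, we find
\[
\mathcal F_N(K)\geq\mathcal F(s_K)\geq\mathcal F(s_K^*)\geq\mathcal F(s_0)+5\gamma.
\]
By dominated convergence and the equality case of \eqref{Eq:Bathtub}, $\mathcal F_N(K_0)\to\mathcal F(s_0)$ as $N\to\infty$. We can thus fix $N>1$ such that
\begin{equation}\label{Eq:Gap}
\mathcal F_N(K)\geq\mathcal F_N(K_0)+4\gamma\qquad\text{for every convex }K\text{ with }|K|=1.
\end{equation}
We set $L:=N^2$. From now on, constants may depend on $N$, but not on $\delta$ or $K$.

\textbf{Step 2: the Green function.} Let $G$ be the Dirichlet Green function of the rectangle $\omega$. By \eqref{Eq:S}, we have $S(F)=\iint\mathcal R(x,x')(V_F\p_0)(x)(V_F\p_0)(x')\,dx\,dx'$, where
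\[
\mathcal R(x,x')=G(x,x')-\frac{\p_0(x)\p_0(x')}{\mu_0}+\sum_{i\geq1}\frac{\mu_0\,\p_i(x)\p_i(x')}{\mu_i(\mu_i-\mu_0)}.
\]
The series converges uniformly, because the $\p_i$ are uniformly bounded and $\mu_i\geq ci$. The function $2\pi G(x,x')+\log|x-x'|$ is continuous in $\omega\times\omega$, and it is at most $\log\operatorname{diam}\omega$ by the maximum principle. Consequently there are a continuous function $H$ on $\omega\times\omega$ and a constant $D\geq\operatorname{diam}\omega$ such that
\begin{equation}\label{Eq:Green}
2\pi\mathcal R(x,x')=-\log|x-x'|+H(x,x')\leq\log\frac D{|x-x'|}.
\end{equation}

\textbf{Step 3: rescaling.} For $\delta>0$ small, we define $\alpha$ by
\[
\left(\frac2\pi\right)^j\alpha N\delta^d=2\pi\delta^2.
\]
Every $F\subset Q$ of volume $N\delta^d$ is of the form $F_K:=\{(N\delta t,\delta z),\ (t,z)\in K\}$ with $|K|=1$. For these sets, $\|V_F\|_{L^1}\leq2\pi\delta^2$ and $\|V_F\|_{L^\infty}\leq C\delta^{2-d}$. Choosing $q$ with $1-\frac1q=\frac1{2d}$, we get $\|V_F\|_{L^q}\leq C\delta^{3/2}$ by interpolation. The error in Lemma \ref{Le:Expansion} is therefore $O(\delta^5)$. Set
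\[
\mathcal J_\delta(K):=\frac{\Lambda(F_K)-\mu_0+2\pi c_0\delta^2}{2\pi c_0\delta^4}+\log\frac1{N\delta}+H(0,0).
\]
Let $\Xi:=c_0^{-1/2}\p_0\psi^2$, so that $0\leq\Xi\leq1$. Lemma \ref{Le:Expansion} and \eqref{Eq:A} give, uniformly in $K$,
\begin{equation}\label{Eq:J}
\mathcal J_\delta(K)=\int_K\frac{1-U}{\delta^2}-\iint_{K\times K}2\pi\mathcal R(x,x')\,\Xi\,\Xi'+\log\frac1{N\delta}+H(0,0)+O(\delta).
\end{equation}
Here $U$ and $\Xi$ are evaluated at $(N\delta t,\delta z)$, $\Xi'$ is the value of $\Xi$ at $(N\delta t',\delta z')$, and $x=(N\delta t,\delta z_1)$. In particular $|x-x'|=N\delta\,\mathsf d_N$.

Suppose that $K$ lies in a fixed ball $B_\varrho$. On this ball,
\[
1-U=\delta^2\left(|z|^2+\frac{t^2}{N^2}\right)+O(\delta^4),\qquad\Xi=1+O(\delta^2),\qquad H(x,x')=H(0,0)+o(1).
\]
As $\log\mathsf d_N$ is integrable on $B_\varrho\times B_\varrho$, we deduce from \eqref{Eq:Green} and \eqref{Eq:J} that
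\begin{equation}\label{Eq:Uniform}
\sup\left\{|\mathcal J_\delta(K)-\mathcal F_N(K)|,\ K\subset B_\varrho,\ |K|=1\right\}\underset{\delta\to0}{\longrightarrow}0.
\end{equation}

\textbf{Step 4: convex competitors are bounded.} Let $K$ be convex, with $|K|=1$ and $F_K\subset Q$. The right-hand side of \eqref{Eq:Green} is non-negative. Using $0\leq\Xi\leq1$, $\mathsf d_N\geq|t-t'|$ and \eqref{Eq:U} in \eqref{Eq:J}, we obtain
\[
\mathcal J_\delta(K)\geq c_dP_N(K)+\iint s_K(t)s_K(t')\log|t-t'|\,dt\,dt'-C.
\]
By H\"older's inequality and \eqref{Eq:Bathtub}, for every $t$,
\[
\int s_K(t')\log^+\frac1{|t-t'|}\,dt'\leq C\|s_K\|_{L^{1+2/n}}\leq CP_N(K)^{\frac n{n+2}}.
\]
It follows that $\mathcal J_\delta(K)\geq c_dP_N(K)-CP_N(K)^{n/(n+2)}-C$. Hence, if
\begin{equation}\label{Eq:Competitive}
\mathcal J_\delta(K)\leq\mathcal F_N(K_0)+3\gamma,
\end{equation}
then $\int_K|X|^2dX\leq C$. Now let $X_0\in K$. By convexity $\frac12(X_0+K)\subset K$, so that
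\[
\int_K|X|^2\geq2^{-d-2}\int_K|X_0+X|^2\geq2^{-d-2}\left(\frac12|X_0|^2-\int_K|X|^2\right).
\]
Thus \eqref{Eq:Competitive} implies $K\subset B_\varrho$, for some $\varrho$ independent of $\delta$. We may assume that $K_0\subset B_\varrho$ as well.

\textbf{Step 5: conclusion.} Fix $\delta$ so small that the supremum in \eqref{Eq:Uniform} is at most $\gamma$, that $F_{K_0}\subset\frac12Q$ and that $N\delta^d<|\frac12Q|$. Then $\mathcal J_\delta(K_0)\leq\mathcal F_N(K_0)+\gamma$. Let $K$ be convex, with $|K|=1$ and $F_K\subset Q$. Either \eqref{Eq:Competitive} fails, or $K\subset B_\varrho$ and we can use \eqref{Eq:Gap} and \eqref{Eq:Uniform}. In both cases $\mathcal J_\delta(K)\geq\mathcal F_N(K_0)+3\gamma$. With $\tau:=2\pi c_0\delta^4\gamma$, we have proved that
\[
\Lambda(F)\geq\Lambda(F_{K_0})+2\tau\qquad\text{for every convex }F\subset Q\text{ with }|F|=N\delta^d.
\]
Let $\e$ and $\eta$ be given by Lemma \ref{Le:Thin}, and set $m:=\e^jN\delta^d$. If $\Om$ is $\eta$-close to $Q_\e$ and $T_\e F$ solves \eqref{Eq:Pb}, then $\Lambda(F)\leq\Lambda(F_{K_0})+\tau$. Therefore $F$ is not convex, and neither is $T_\e F$.
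\end{proof}

\section{Non-uniqueness of optimal sets}\label{Se:Uniqueness}

In this section $k=d-1\geq3$ and $j=1$. For $\xi\in\R^k$ we write $\xi_\perp:=(\xi_2,\dots,\xi_k)$. For a measurable set $K\subset\R^d$, we define the length of its fibres and its moment of inertia about the long axis by
\[
\rho_K(\xi):=|\{Y\in\R,\ (\xi,Y)\in K\}|,\qquad p(K):=\int_K\left(X_2^2+\dots+X_d^2\right)dX.
\]

\subsection{Preliminary estimates}
The next lemma shows that, for a set which is close to the axis on average, the Newtonian energy is negligible compared with $p$.

\begin{lemma}\label{Le:NoBinding}
For all $M,\beta>0$ there is $p_0\in(0,1]$ such that
\[
|K|\leq M\text{ and }p(K)\leq p_0\quad\Longrightarrow\quad W(\rho_K)\leq\beta\,p(K).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_K$ and $p=p(K)$. The constants below depend only on $d$ and $M$. Applying \eqref{Eq:Bathtub} on each fibre, with $\sigma_1=\frac1{12}$, we get
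\begin{equation}\label{Eq:Fibre}
\int_{\R^k}\left(\rho^3+|\xi_\perp|^2\rho\right)\leq12p.
\end{equation}
Let $r\in(0,1)$, $r_i:=2^{-i}r$ and $\nu:=\max(\rho,|\xi_\perp|)$. We decompose
\[
\rho=\rho_*+\sum_{i\geq0}\rho_i,\qquad\rho_*:=\rho\one_{\{\nu>r\}},\qquad\rho_i:=\rho\one_{\{r_{i+1}<\nu\leq r_i\}}.
\]

\textbf{Step 1: the thick part.} Let $b:=\frac{2k}{k+2}\in(1,2)$. Where $\rho>r$, we have $\rho^b\leq r^{-2}\rho^3$. Where $\rho\leq r<|\xi_\perp|$, we have $\rho^b\leq\rho\leq r^{-2}|\xi_\perp|^2\rho$. By \eqref{Eq:Fibre} and \eqref{Eq:HLS},
\[
W(\rho_*)\leq C\left(r^{-2}p\right)^{1+\frac2k}.
\]

\textbf{Step 2: the thin parts.} The function $\rho_i$ is at most $r_i$, is supported in the tube $\{|\xi_\perp|\leq r_i\}$, and has integral at most $M$. We estimate its potential at a point $\xi$.

The region $\{|\xi_1'-\xi_1|\geq r_i^{-3}\}$ contributes at most $CMr_i^3$, since $k\geq3$. The integral of $\Gamma(\xi-\cdot)$ over the rest of the tube is largest when $\xi_\perp=0$. After scaling by $r_i$, this second contribution is at most
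\[
Cr_i^3\int_{\{|\xi_1'|\leq r_i^{-4},\ |\xi'_\perp|\leq1\}}|\xi'|^{2-k}d\xi'\leq Cr_i^3\left(1+\log\frac1{r_i}\right).
\]
Hence $\Gamma*\rho_i\leq Cr_i^{5/2}$. On the other hand, $\rho^3+|\xi_\perp|^2\rho\geq\nu^2\rho$, so that \eqref{Eq:Fibre} gives $\int\rho_i\leq Cr_i^{-2}p$. Thus $W(\rho_i)\leq Cr_i^{1/2}p$.

\textbf{Step 3: conclusion.} The triangle inequality for $W^{1/2}$ and monotone convergence give
\[
W(\rho)\leq C\left(r^{1/2}+r^{-2-\frac4k}p^{\frac2k}\right)p.
\]
We choose $r$ small, and then $p_0$ small.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Uniqueness}}
Let
\[
P^L(K):=p(K)+L^{-2}\int_KX_1^2\,dX\leq\int_K|X|^2dX.
\]

\begin{proof}[Proof of Theorem \ref{Th:Uniqueness}]
\textbf{Step 1: a cube and a family of needles.} For the cube $(-h,h)^d$, the energy $W$ is a positive multiple of $h^{d+3}$, whereas $\int|X|^2$ is a multiple of $h^{d+2}$. We can therefore fix a centred cube $K_*$ such that $W(\rho_{K_*})\geq\int_{K_*}|X|^2+3$. By the variational characterisation of the Newtonian energy, there is $w\in C_c^\infty(\R^k)$ such that
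\begin{equation}\label{Eq:Cube}
2\int\rho_{K_*}w-\int|\nabla w|^2\geq\int_{K_*}|X|^2+2.
\end{equation}
Let $M_*:=|K_*|$. Let $p_0$ be given by Lemma \ref{Le:NoBinding} for $M=M_*$ and $\beta=c_d/4$, and set $\gamma:=c_dp_0/20$, so that $\gamma<\frac12$.

For $M\in[0,M_*]$, let $N_M$ be the image of the centred cube of volume $M$ under the volume-preserving map $\operatorname{diag}(L^{1-1/d},L^{-1/d},\dots,L^{-1/d})$. Then $P^L(N_M)\leq C(d,M_*)L^{-2/d}$. We fix $L>1$ so that
\begin{equation}\label{Eq:Needle}
P^L(N_M)\leq\gamma\qquad\text{for all }M\in[0,M_*].
\end{equation}

\textbf{Step 2: rescaling.} For $\delta>0$ small, let $\alpha:=\frac\pi{2\delta}$. We consider the sets $F=\delta K\subset Q$ with $|K|\leq M_*$. Below, $o(1)$ refers to $\delta\to0$ and is uniform in $K$. We have
\[
0\leq V_F\leq\rho_K(\cdot/\delta),\qquad\|V_F\|_{L^1}\leq M_*\delta^k,\qquad\|V_F\|_{L^\infty}\leq\frac\pi{2\delta},
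\]
and so $\|V_F\|_{L^{k/2}}\leq C\delta^{1+2/k}$. The error in Lemma \ref{Le:Expansion} is thus $O(\delta^{k+2+4/k})$. By \eqref{Eq:A}, $A(F)=c_0\delta^k\int_KU(\delta X)\,dX$. It follows that
\begin{equation}\label{Eq:I}
\mathcal I_\delta(K):=\frac{\Lambda(\delta K)-\mu_0+c_0\delta^k|K|}{c_0\delta^{k+2}}=\int_K\frac{1-U(\delta X)}{\delta^2}\,dX-\frac{S(\delta K)}{c_0\delta^{k+2}}+o(1).
\end{equation}
By \eqref{Eq:U}, the integral lies between $c_dp(K)$ and $P^L(K)$.

\textbf{Step 3: bounds on $S$.} In the series \eqref{Eq:S}, we have $(\mu_i-\mu_0)^{-1}\leq2\mu_i^{-1}$ for all but finitely many $i$. Moreover, the Dirichlet Green function of $\omega$ is at most $\Gamma$, and $0\leq V_F\p_0\leq\sqrt{c_0}\,\rho_K(\cdot/\delta)$. Hence
\[
0\leq S(\delta K)\leq2W(V_F\p_0)+C\|V_F\|_{L^1}^2\leq2c_0\delta^{k+2}W(\rho_K)+C\delta^{2k}.
\]
Note that $2k>k+2$.

For the cube, we use the maximum in \eqref{Eq:S}. Let $w_\delta:=\sqrt{c_0}\,\delta^2w(\cdot/\delta)$, and take its projection onto the orthogonal complement of $\p_0$ as a test function. The projection does not change $\mathcal D(w_\delta)$. Since $\int w_\delta\p_0=O(\delta^{k+2})$, it changes the linear term by $O(\delta^{2k+2})$. As $V_{\delta K_*}(\delta\,\cdot)\to\rho_{K_*}$ uniformly, we obtain
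\[
S(\delta K_*)\geq c_0\delta^{k+2}\left(2\int\rho_{K_*}w-\int|\nabla w|^2+o(1)\right).
\]

We insert these bounds in \eqref{Eq:I}, and use \eqref{Eq:Cube}, \eqref{Eq:Needle} and Lemma \ref{Le:NoBinding}. We can then fix $\delta$ so small that $\delta K_*$ and all the $\delta N_M$ lie in $\frac12Q$, that $\delta^dM_*<|\frac12Q|$, and that
\begin{equation}\label{Eq:Upper}
\mathcal I_\delta(K_*)\leq-1,\qquad\mathcal I_\delta(N_M)\leq2\gamma\quad\text{for all }M\in[0,M_*],
\end{equation}
\begin{equation}\label{Eq:Lower}
\mathcal I_\delta(K)\geq\frac{c_d}2\,p(K)-\gamma\qquad\text{whenever }\delta K\subset Q,\ |K|\leq M_*\text{ and }p(K)\leq p_0.
\end{equation}

\textbf{Step 4: a forbidden range.} Let $\e$ and $\eta$ be given by Lemma \ref{Le:Thin} with $\tau:=c_0\delta^{k+2}\gamma$, and let $\Om$ be $\eta$-close to $Q_\e$. We say that $K$ is \emph{$M$-optimal} if $T_\e(\delta K)$ solves \eqref{Eq:Pb} for $m=\e\delta^dM$.

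Let $K$ be $M$-optimal, with $M\in[0,M_*]$. By Lemma \ref{Le:Thin} and \eqref{Eq:Upper}, $\mathcal I_\delta(K)\leq3\gamma$. If $p(K)\leq p_0$, then \eqref{Eq:Lower} gives $p(K)\leq8\gamma/c_d=\frac25p_0$. Thus
\begin{equation}\label{Eq:Dichotomy}
\text{either}\quad p(K)\leq\tfrac25p_0\quad\text{or}\quad p(K)>p_0.
\end{equation}
If $M=M_*$, comparison with $K_*$ gives $\mathcal I_\delta(K)\leq-1+\gamma<-\gamma$. By \eqref{Eq:Lower}, the second alternative holds in that case.

\textbf{Step 5: conclusion.} Define
\begin{align*}
\mathcal M_-&:=\left\{M\in[0,M_*],\ \text{some $M$-optimal $K$ satisfies }p(K)\leq\tfrac25p_0\right\},\\
\mathcal M_+&:=\left\{M\in[0,M_*],\ \text{some $M$-optimal $K$ satisfies }p(K)\geq p_0\right\}.
\end{align*}
The quantity $p(K)$ is the integral over $T_\e(\delta K)$ of a fixed bounded function on $\Om$. By Proposition \ref{Pr:Closed} and \eqref{Eq:Dichotomy}, the sets $\mathcal M_\pm$ are closed and cover $[0,M_*]$. Moreover $0\in\mathcal M_-$ and $M_*\in\mathcal M_+$. Since $[0,M_*]$ is connected, they have a common point $M$, which is positive because $0\notin\mathcal M_+$.

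For $m=\e\delta^dM\in(0,|\Om|)$, we have found two optimal sets on which the function $X_2^2+\dots+X_{d-1}^2+\e^{-2}X_d^2$ has different integrals. As $\e<1<L$, this function is invariant under the isometries of $Q_\e$. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berwald} L. Berwald. Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen. \emph{Acta Math.}, 79:17--37, 1947.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{CC} R. S. Cantrell and C. Cosner. Diffusive logistic equations with indefinite weights: population models in disrupted environments. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 112:293--318, 1989.

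\bibitem{CCV} J. A. Carrillo, D. Castorina, and B. Volzone. Ground states for diffusion dominated free energies with logarithmic interaction. \emph{SIAM J. Math. Anal.}, 47:1--25, 2015.

\bibitem{CGIKO} S. Chanillo, D. Grieser, M. Imai, K. Kurata, and I. Ohnishi. Symmetry breaking and other phenomena in the optimization of eigenvalues for composite membranes. \emph{Comm. Math. Phys.}, 214:315--337, 2000.

\bibitem{CK} S. Chanillo and C. E. Kenig. Weak uniqueness and partial regularity for the composite membrane problem. \emph{J. Eur. Math. Soc.}, 10:705--737, 2008.

\bibitem{CKT} S. Chanillo, C. E. Kenig, and T. To. Regularity of the minimizers in the composite membrane problem in $\R^2$. \emph{J. Funct. Anal.}, 255:2299--2320, 2008.

\bibitem{CM} S. J. Cox and J. R. McLaughlin. Extremal eigenvalue problems for composite membranes, I and II. \emph{Appl. Math. Optim.}, 22:153--187, 1990.

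\bibitem{FV} L. Ferreri and G. Verzini. Asymptotic properties of an optimal principal Dirichlet eigenvalue arising in population dynamics. \emph{J. Funct. Anal.}, 287, 2024.

\bibitem{FS} L. Friedlander and M. Solomyak. On the spectrum of the Dirichlet Laplacian in a narrow strip. \emph{Israel J. Math.}, 170:337--354, 2009.

\bibitem{GMP} A. Gentile, I. Mazari-Fouquer, and R. Prunier. Some optimal control and shape optimisation problems for bulk-surface cooperative systems. arXiv preprint, 2025.

\bibitem{HNS} F. Hamel, N. Nadirashvili, and Y. Sire. Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples. \emph{Amer. J. Math.}, 138:499--527, 2016.

\bibitem{Henrot} A. Henrot. \emph{Extremum problems for eigenvalues of elliptic operators}. Birkh\"auser, 2006.

\bibitem{Johansson} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.}, 91:151--204, 1998.

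\bibitem{Krein} M. G. Krein. On certain problems on the maximum and minimum of characteristic values and on the Lyapunov zones of stability. \emph{Amer. Math. Soc. Transl. (2)}, 1:163--187, 1955.

\bibitem{LLNP} J. Lamboley, A. Laurain, G. Nadin, and Y. Privat. Properties of optimizers of the principal eigenvalue with indefinite weight and Robin conditions. \emph{Calc. Var. Partial Differential Equations}, 55, 2016.

\bibitem{LL} E. H. Lieb and M. Loss. \emph{Analysis}. American Mathematical Society, second edition, 2001.

\bibitem{Schneider} R. Schneider. \emph{Convex bodies: the Brunn-Minkowski theory}. Cambridge University Press, second edition, 2014.

\bibitem{Simon} B. Simon. The bound state of weakly coupled Schr\"odinger operators in one and two dimensions. \emph{Ann. Physics}, 97:279--288, 1976.

\end{thebibliography}

\appendix
\section{Existence and compactness of optimal sets}\label{Ap:Closed}

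The existence statement is due to \cite{CM,CGIKO}. We recall a short argument, which also gives compactness. Like the first step of the rigidity proof in \cite{GMP}, it shows that optimisers are extreme points of a convex class.

\begin{proof}[Proof of Proposition \ref{Pr:Closed}]
Let $\mathcal A_m$ be the set of $\chi\in L^\infty(\Om)$ with $0\leq\chi\leq1$ and $\int_\Om\chi=m$. Let $\lambda(\chi)$ be the first Dirichlet eigenvalue of $-\Delta-\alpha\chi$. Since $W^{1,2}_0(\Om)$ embeds compactly in $L^2(\Om)$, the map $\lambda$ is continuous along weakly-$*$ convergent sequences of such functions. It therefore has a minimiser in $\mathcal A_m$.

Every minimiser $\chi$ is a characteristic function. Otherwise there would be $\xi\neq0$ with $\chi\pm\xi\in\mathcal A_m$. Let $u>0$ be the eigenfunction associated with $\chi$. Its Rayleigh quotients for $\chi+\xi$ and $\chi-\xi$ are both at least $\lambda(\chi)$, and their average is $\lambda(\chi)$. So $u$ minimises both quotients and solves both eigenvalue equations. This forces $\xi u=0$, which is impossible. Hence the optimal sets are exactly the minimisers of $\lambda$ in $\mathcal A_m$.

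Now let $m_i\to m$, and let $\chi\in\mathcal A_m$ be a weak-$*$ limit point of $(\one_{E_i})$. Any $\chi'\in\mathcal A_m$ is a uniform limit of functions $\chi_i'\in\mathcal A_{m_i}$, obtained as convex combinations of $\chi'$ with $0$ or $1$. Passing to the limit in $\lambda(\one_{E_i})\leq\lambda(\chi_i')$ gives $\lambda(\chi)\leq\lambda(\chi')$. Thus $\chi$ is the characteristic function of an optimal set.
\end{proof}

\end{document}
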